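\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rel}[1]{\mathbf{#1}}
\newcommand{\F}{\mathcal F}
\newcommand{\Dcup}{Datalog$^\cup$}
\newcommand{\modeq}{/{\approx}}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}

\title{Consistency reductions are Datalog reductions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
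Dalmau and Opr\v{s}al proved that the $k$-consistency reduction between two promise constraint satisfaction problems is correct exactly when some Datalog interpretation of width $k$, followed by a gadget, is a correct reduction. They deduced that consistency reductions and Datalog reductions with disjoint unions have equal power. We give a short, self-contained proof of both statements. It uses one construction, a structure of formal terms whose relations are read off the canonical Datalog program. It needs neither label cover, nor the closure of Datalog reductions under composition, nor the simulation of gadgets in Datalog. It also shows that the $k$-consistency reduction can be replaced by a Datalog reduction of width $rk$, where $r$ bounds the arities of the target template.
\end{abstract}

\section{Introduction}

How much of a reduction between two constraint satisfaction problems (CSPs) can be carried out by reasoning about $k$ variables at a time? For decision algorithms, the answer goes back to Feder and Vardi \cite{FV98} and Kolaitis and Vardi \cite{KV95,KV00}: whatever a Datalog program of width $k$ can refute, the $k$-consistency algorithm refutes too, and that algorithm is itself expressed by such a program.

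Dalmau and Opr\v{s}al \cite{DO24} lifted this correspondence from algorithms to reductions. Their motivation came from promise CSPs, where the gadget reductions of the algebraic approach \cite{BBKO21} do not account for the known hardness results. They defined a logical class of reductions, built from Datalog interpretations and disjoint unions, and a combinatorial one, which enforces $k$-consistency and encodes the surviving partial solutions by powers of the target template. Their central theorem says that the two classes have equal power.

\begin{informal}[Theorem~\ref{thm:main} and Corollary~\ref{cor:main} informally]
The $k$-consistency reduction works for a pair of promise CSPs if and only if some Datalog interpretation of width $k$ followed by a gadget does. It works for some $k$ if and only if some \Dcup{} reduction does.
\end{informal}

The proof in \cite[Appendix~B]{DO24}, which is the only one we know of, factors both kinds of reductions through label cover. It splits gadgets into a reification and a projective gadget, proves a universal property of the gadget made of powers, and compares label cover instances by a weak form of homomorphism. It imports three facts about Datalog from \cite{KV95}. The second sentence of the theorem rests on two further theorems: \Dcup{} reductions compose, and they simulate all gadgets. Since then, Hadek, Jakl, and Opr\v{s}al \cite{HJO26} have shortened the theory of gadget reductions using category theory, and Barto, Hadek, and Zhuk \cite{BHZ26} have characterised consistency reductions by minion homomorphisms. These results answer different questions, and we do not use them.

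\subsection*{Our contributions}

We prove the theorem from the definitions, with the same parameter $k$ on both sides, and with none of the intermediate constructions above.

The idea is to let Datalog describe the final output directly. Suppose that we reduce an instance $\rel X$ from a template $\rel A$ to a template $\rel B$. A \emph{term} consists of a tuple $w$ of at most $k$ elements of $\rel X$ and a partial function $b$ from tuples over $\rel A$ to $\rel B$. It stands for `$b$ applied to the values of $w$'. The assertion that some terms are equal, or that they satisfy a relation of $\rel B$, is then \emph{a relation on $\rel A$} applied to elements of $\rel X$. So the canonical Datalog program of $\rel A$ has a predicate for it, and we simply output the assertions that this program derives. At width $k$, contracting the derived equalities gives the first part of the theorem. At width $rk$, where $r$ bounds the arities of $\rel B$, the program can substitute along these equalities by itself, which gives the second part. This width bound is not stated in \cite{DO24}.

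The term structure, and its use for both parts, is what is new here. Several other ingredients are not. The canonical program is due to Feder and Vardi \cite{FV98}. Lemmas~\ref{lem:preserve} and~\ref{lem:simulate} are the two halves of the classical link between Datalog and consistency \cite{FV98,KV95,KV00}, and we include their proofs. The plan of comparing reductions by homomorphisms between their outputs comes from \cite{DO24}, and the map in Lemma~\ref{lem:universal} is in essence a composite of maps constructed there. Closing relations under an equivalence instead of forming a quotient is the device by which \cite{DO24}, following Atserias, Bulatov, and Dawar \cite{ABD09}, simulates gadgets.

\subsection*{Organisation of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:reductions} recalls the two kinds of reductions and states the theorem, and Section~\ref{sec:proof} contains the whole proof.

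\section{Preliminaries}\label{sec:prelim}

We work in the setting of \cite{DO24}. For a tuple $w$, we write $\im w$ for its set of entries and $f(w)$ for its entrywise image under a map $f$. Juxtaposition of tuples means concatenation.

\subsection{Promise CSPs and reductions}

Signatures are finite, relational, and multisorted. Nullary symbols and empty domains are allowed. Elements of different types are distinct, and all maps between elements of structures preserve types. A relation always comes with its tuple of types. We write $\rel X\to\rel A$ if there is a homomorphism from $\rel X$ to $\rel A$.

The elements of type $t$ in a power $\rel B^F$ are the maps $b\colon F\to B_t$, and $(b_1,\dots,b_n)$ lies in $R^{\rel B^F}$ if $(b_1(f),\dots,b_n(f))\in R^{\rel B}$ for all $f\in F$. Thus a map into $\rel B^F$ is a homomorphism if each of its coordinates is. When elements of a structure are identified, the relations of the quotient are the images of the original ones.

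A \emph{promise template} is a pair $\rel A\to\rel A'$ with $\rel A$ finite. The problem $\PCSP(\rel A,\rel A')$ asks to distinguish finite structures $\rel X$ with $\rel X\to\rel A$ from those with $\rel X\not\to\rel A'$. A map $\psi$ on instances is a \emph{reduction} from $\PCSP(\rel A,\rel A')$ to $\PCSP(\rel B,\rel B')$ if it is
\begin{itemize}
\item \emph{complete}: $\rel X\to\rel A$ implies $\psi(\rel X)\to\rel B$; and
\item \emph{sound}: $\psi(\rel X)\to\rel B'$ implies $\rel X\to\rel A'$.
\end{itemize}
If $\psi(\rel X)\to\chi(\rel X)$ for all $\rel X$, then soundness passes from $\psi$ to $\chi$, and completeness passes from $\chi$ to $\psi$.

\subsection{Gadgets}\label{sec:gadgets}

A \emph{gadget} $\gamma$ from a signature $\Gamma$ to a signature $\Sigma$ consists of a $\Sigma$-structure $\rel G_s$ for every type or symbol $s$ of $\Gamma$, and homomorphisms $p_{R,i}\colon\rel G_{t_i}\to\rel G_R$ for every symbol $R$ of arity $(t_1,\dots,t_n)$. To obtain $\gamma(\rel Y)$, take a copy of $\rel G_t$ for each element of $\rel Y$ of type $t$, and a copy of $\rel G_R$ for each tuple $y\in R^{\rel Y}$. Then, for all such $y$, all $i$, and all $d\in\rel G_{t_i}$, identify $d$ in the copy for $y_i$ with $p_{R,i}(d)$ in the copy for $y$.

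A \emph{union gadget} $\upsilon$ sends $\Gamma$-types to $\Sigma$-types and $\Gamma$-symbols to $\Sigma$-symbols, compatibly with arities. It acts by taking the disjoint union of the domains with a common image, and the union of the relations with a common image. Up to isomorphism, this is the gadget in which each $\rel G_t$ is a single point and each $\rel G_R$ is a single tuple of distinct points.

Let $\Sigma^\approx$ be $\Sigma$ with a new binary symbol $\approx$ on each type. For a $\Sigma^\approx$-structure $\rel Z$, let $\rel Z\modeq$ be the $\Sigma$-structure obtained by identifying all pairs related by $\approx$. A homomorphism $\rel Z\to\rel Z'$ induces one from $\rel Z\modeq$ to $\rel Z'\modeq$. If $\upsilon$ is a union gadget into $\Sigma^\approx$, then $\rel Y\mapsto\upsilon(\rel Y)\modeq$ is again given by a gadget: make $\rel G_R$ a single point whenever $R$ is sent to $\approx$.

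\section{Local consistency reductions}\label{sec:reductions}

From now on, fix $k\ge1$, a promise template $\rel A,\rel A'$ of signature $\Pi$, and a promise template $\rel B,\rel B'$ of signature $\Sigma$. Let $r\ge1$ be an upper bound on the arities of $\Sigma$-symbols.

\subsection{Logical reductions}

A \emph{Datalog program} with input signature $\Pi$ is a finite set of rules $\alpha\leftarrow\alpha_1,\dots,\alpha_m$, where $m\ge0$. The head $\alpha$ is an atom over an auxiliary predicate. Each $\alpha_i$ is an equality or an atom over an auxiliary predicate or a $\Pi$-symbol. The \emph{width} of the program is the largest number of variables in a rule; `of width $k$' will mean `of width at most $k$'.

A \emph{fact} on $\rel X$ is an expression $P(w)$, where $P$ is a predicate and $w$ is a tuple of elements of $\rel X$ of the right types. The facts \emph{derived from $\rel X$} form the least set that contains the constraints of $\rel X$ (the facts $R(w)$ with $w\in R^{\rel X}$) and is closed under the rules. One auxiliary predicate $P$ of a program $\phi$ is its output,\footnote{That the output is not an input symbol is implicit in \cite{DO24}. Otherwise, a program with no rules could copy relations of any arity.} and $\phi(\rel X)$ is the set of all $w$ such that $P(w)$ is derived.

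A \emph{Datalog interpretation} $\phi$ of width $k$ with output signature $\Gamma$ has a program $\phi_s$ of width $k$ for every type or symbol $s$ of $\Gamma$. For a symbol $R$ of arity $(t_1,\dots,t_n)$, the arity of $\phi_R$ is the concatenation of the arities of the programs $\phi_{t_i}$. The structure $\phi(\rel X)$ has the domains $\phi_t(\rel X)$, and a tuple $(w_1,\dots,w_n)$ of its elements lies in $R$ if $w_1\cdots w_n\in\phi_R(\rel X)$. A \emph{\Dcup{} reduction} is a Datalog interpretation followed by a union gadget, and its width is that of the interpretation.

\subsection{Combinatorial reductions}

Below, $K$ and $L$ always denote sets of at most $k$ elements of the instance $\rel X$, possibly empty.

\begin{definition}[\cite{DO24}]\label{def:kappa}
The \emph{$k$-consistency reduction} $\kappa$ acts on $\rel X$ as follows.
\begin{enumerate}
\item For each $K$, let $\F_K$ be the set of maps $K\to A$ that satisfy all constraints of $\rel X$ with entries in $K$.
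\item For $L\subset K$, delete from $\F_K$ the maps whose restriction to $L$ is not in $\F_L$, and delete from $\F_L$ the maps with no extension in $\F_K$. Repeat until no deletion is possible.
\item Let $\rel U$ be the disjoint union of the powers $\rel B^{\F_K}$, and write $(K;b)$ for the element $b$ of $\rel B^{\F_K}$. Expand $\rel U$ to a $\Sigma^\approx$-structure by putting $(K;c\circ\rho)\approx(L;c)$ for all $L\subseteq K$ and $c\in\rel B^{\F_L}$, where $\rho\colon\F_K\to\F_L$ is restriction.
\item Output $\kappa(\rel X)=\rel U\modeq$.
\end{enumerate}
\end{definition}

Unless we say otherwise, $\F_K$ denotes the set left at the end of step~2. These sets satisfy
\begin{equation}\label{eq:consistent}
\F_L=\{f|_L \mid f\in\F_K\}\qquad\text{for all }L\subseteq K.
\end{equation}

The equivalence in the next theorem is Theorem~3.12 in the full version of \cite{DO24}, and the corollary is Corollary~3.13 there.

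\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item[(1)] For some Datalog interpretation $\phi$ of width $k$ and some gadget $\gamma$, the composition $\gamma\circ\phi$ is a reduction from $\PCSP(\rel A,\rel A')$ to $\PCSP(\rel B,\rel B')$.
\item[(2)] The $k$-consistency reduction is a reduction from $\PCSP(\rel A,\rel A')$ to $\PCSP(\rel B,\rel B')$.
\end{enumerate}
If they hold, then there is also a \Dcup{} reduction of width $rk$ between the two problems.
\end{theorem}

\begin{corollary}\label{cor:main}
There is a \Dcup{} reduction from $\PCSP(\rel A,\rel A')$ to $\PCSP(\rel B,\rel B')$ if and only if, for some $k\ge1$, the $k$-consistency reduction is a reduction between them.
\end{corollary}

\begin{proof}
A union gadget is a gadget, so a \Dcup{} reduction of width $k$ witnesses (1). The converse is the last sentence of the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

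We first map the output of any complete reduction of the form $\gamma\circ\phi$ into $\kappa(\rel X)$. We then define the term structure, map $\kappa(\rel X)$ into it, and check that it is complete. Throughout, $\rel X$ is an arbitrary instance.

\subsection{The universality of the consistency reduction}

\begin{lemma}\label{lem:preserve}
Suppose that a program of width $k$ derives $P(w)$ from $\rel X$. If $\im w\subseteq K$ and $f\in\F_K$, then the program derives $P(f(w))$ from $\rel A$.
\end{lemma}

\begin{proof}
We use induction on the derivation. For constraints of $\rel X$, the claim holds by step~1 of Definition~\ref{def:kappa}. Otherwise, $P(w)$ is obtained from a rule under an assignment whose image $M$ has at most $k$ elements and contains $\im w$. By \eqref{eq:consistent}, the restriction $f|_{\im w}$ lies in $\F_{\im w}$ and extends to some $g\in\F_M$. By induction, $g$ sends the facts in the body to facts derived from $\rel A$, and it preserves equalities. So the same rule derives $P(g(w))=P(f(w))$.
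\end{proof}

\begin{lemma}\label{lem:universal}
Let $\phi$ be a Datalog interpretation of width $k$ and $\gamma$ a gadget. If $\gamma\phi(\rel A)\to\rel B$, then $\gamma\phi(\rel X)\to\kappa(\rel X)$.
\end{lemma}

\begin{proof}
Fix a homomorphism $e\colon\gamma\phi(\rel A)\to\rel B$. Each copy of a structure $\rel G_s$ in $\gamma\phi(\rel X)$ is indexed by a pair $(s,w)$ with $w\in\phi_s(\rel X)$; for a tuple $(w_1,\dots,w_n)$ in a relation, $w$ is $w_1\cdots w_n$. Write $[s,w;d]$ for the element given by $d\in\rel G_s$ in this copy, and use the same notation in $\gamma\phi(\rel A)$.

Since $w$ instantiates the head of a rule, $K=\im w$ has at most $k$ elements. For every $f\in\F_K$, the pair $(s,f(w))$ indexes a copy in $\gamma\phi(\rel A)$. This follows from Lemma~\ref{lem:preserve}, applied to $\phi_s$ and, when $s$ is a symbol, to the programs that output the $w_i$. Send the point $d$ of the copy $(s,w)$ to
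\[
(K;b),\qquad\text{where}\quad b(f)=e[s,f(w);d]\ \text{ for } f\in\F_K.
\]
This is a homomorphism $\rel G_s\to\rel B^{\F_K}$, because each of its coordinates is a homomorphism $\rel G_s\to\rel B$.

It remains to check the identifications made by $\gamma$. Let $p_{R,i}(d)$ in the copy $(R,w)$ be sent to $(K;b)$, and let $d$ in the copy $(t_i,w_i)$ be sent to $(L;c)$. Then $L\subseteq K$. The corresponding identification in $\gamma\phi(\rel A)$ gives, for all $f\in\F_K$,
\[
b(f)=e[R,f(w);p_{R,i}(d)]=e[t_i,f(w_i);d]=c(f|_L).
\]
Hence $(K;b)\approx(L;c)$, and the two images coincide in $\kappa(\rel X)$.
\end{proof}

\subsection{The canonical program and its terms}

Let $\ell\ge k$; we will use $\ell=k$ and $\ell=rk$. For every relation $S$ on $\rel A$ of arity at most $(r+1)k$, introduce an auxiliary predicate, also called $S$, and interpret it in $\rel A$ as $S$. The \emph{canonical program} of width $\ell$ consists of all rules with at most $\ell$ variables that hold in $\rel A$ as universally quantified implications. There are finitely many, up to renaming variables and repeating atoms. From now on, `derived' means derived from $\rel X$ by this program.

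Let $M$ be a set of elements of $\rel X$. A map $f\colon M\to A$ \emph{satisfies} a fact $P(w)$ with entries in $M$ if $P(f(w))$ holds in $\rel A$. Facts $\alpha_1,\dots,\alpha_m$ \emph{imply $\alpha$ on $M$} if all these facts have entries in $M$ and every map $M\to A$ satisfying $\alpha_1,\dots,\alpha_m$ satisfies $\alpha$. We need only two properties of the program.
\begin{enumerate}
\item[(C1)] Every homomorphism $\rel X\to\rel A$ satisfies all derived facts.
\item[(C2)] If $|M|\le\ell$ and some derived facts imply an auxiliary fact $\alpha$ on $M$, then $\alpha$ is derived.
\end{enumerate}
Property (C1) follows by induction on the derivation, since all rules hold in $\rel A$. For (C2), regard the elements of $M$ as variables and add the atoms $x=x$ for $x\in M$ to the premises. The implication is then a rule of the program.

Order the elements of $\rel X$ linearly. We identify each set $K$ with the tuple listing it in increasing order, and a map $f\colon K\to A$ with the tuple $f(K)$. Thus $\F_K$ is a relation on $\rel A$ of arity at most $k$, and a map $f$ satisfies the fact $\F_K(K)$ exactly when $f|_K\in\F_K$.

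\begin{lemma}\label{lem:simulate}
The fact $\F_K(K)$ is derived for every $K$.
\end{lemma}

\begin{proof}
We show that this holds for the current sets $\F_K$ at all times. After step~1, the constraints with entries in $K$ imply $\F_K(K)$ on $K$, so (C2) applies. Now process a pair $L\subset K$ in step~2. If $f\in\F_K$ and $f|_L\in\F_L$, then neither $f$ nor $f|_L$ is deleted. So the two old facts imply each of the two new facts on $K$, and (C2) applies again.
\end{proof}

An \emph{operation} is a map $b\colon S\to B_t$, where $S=\dom b$ is a relation on $\rel A$ of arity at most $k$ and $t$ is a $\Sigma$-type. Both $S$ and $t$ are part of the data, and there are finitely many operations. We view $\rel B$ as a $\Sigma^\approx$-structure in which $\approx$ is equality. For a $\Sigma^\approx$-symbol $R$ of arity $(t_1,\dots,t_n)$ and operations $b_i$ into $B_{t_i}$, put
\[
R[b_1,\dots,b_n]=\bigl\{a_1\cdots a_n \bigm| a_i\in\dom b_i\text{ for all $i$, and }(b_1(a_1),\dots,b_n(a_n))\in R^{\rel B}\bigr\}.
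\]
This is a relation on $\rel A$ of arity at most $(r+1)k$, so it is one of our predicates.

\begin{definition}[Term structure]
The $\Sigma^\approx$-structure $\tau_\ell(\rel X)$ is defined as follows.
\begin{itemize}
\item Its elements of type $t$ are the pairs $\langle b,w\rangle$ such that $b$ is an operation into $B_t$ and $(\dom b)(w)$ is derived.
\item A tuple $(\langle b_1,w_1\rangle,\dots,\langle b_n,w_n\rangle)$ lies in $R$ if $R[b_1,\dots,b_n](w_1\cdots w_n)$ is derived.
\end{itemize}
We write $\tau^-_\ell(\rel X)$ for the $\Sigma$-structure obtained by forgetting $\approx$.
\end{definition}

By its very definition, $\tau_\ell$ is a Datalog interpretation of width $\ell$ followed by a union gadget. The interpretation has a type for each operation $b$, defined by the canonical program with output $\dom b$. It has a symbol of arity $(b_1,\dots,b_n)$ for each list $(R,b_1,\dots,b_n)$ as above, defined by the canonical program with output $R[b_1,\dots,b_n]$. The union gadget sends this type to the target type of $b$, and this symbol to $R$. Omitting the symbols sent to $\approx$ shows that $\tau_\ell^-$ has the same form.

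\begin{example}
Let $\rel A=\rel B$ be the complete graph on $\{0,1\}$, let $\ell\geq2$, and consider the unary operations $\mathrm{id}$ and $\neg$. Since $E[\mathrm{id},\neg]=\{00,11\}$, the terms $\langle\mathrm{id},x\rangle$ and $\langle\neg,x\rangle$ are adjacent for every vertex $x$. Since ${\approx}[\mathrm{id},\neg]=\{01,10\}$, every edge $(x,y)$ of $\rel X$ yields $\langle\mathrm{id},x\rangle\approx\langle\neg,y\rangle$.
\end{example}

\subsection{Soundness}

The structure $\rel U$ of Definition~\ref{def:kappa} already consists of terms. Indeed, for an element $(K;b)$, the map $b$ is an operation with domain $\F_K$. So $\langle b,K\rangle$ is an element of $\tau_\ell(\rel X)$ by Lemma~\ref{lem:simulate}.

\begin{lemma}\label{lem:terms}
The map $h(K;b)=\langle b,K\rangle$ is a homomorphism $\rel U\to\tau_\ell(\rel X)$.
\end{lemma}

\begin{proof}
If $R$ is a $\Sigma$-symbol and $(b_1,\dots,b_n)\in R^{\rel B^{\F_K}}$, then $\F_K(K)$ implies $R[b_1,\dots,b_n](K\cdots K)$ on $K$. If $L\subseteq K$ and $c\in\rel B^{\F_L}$, then $\F_K(K)$ implies ${\approx}[c\circ\rho,c](K\,L)$ on $K$, by \eqref{eq:consistent}. In both cases the implied fact is derived, by Lemma~\ref{lem:simulate} and (C2).
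\end{proof}

With more variables, the identifications need not be carried out at all.

\begin{lemma}\label{lem:no-gluing}
$\kappa(\rel X)\to\tau^-_{rk}(\rel X)$.
\end{lemma}

\begin{proof}
Let $\ell=rk$, and let $R$ be an $n$-ary $\Sigma$-symbol. Call an $n$-tuple $z$ of elements of $\rel U$ \emph{good} if $h(z)\in R^{\tau_\ell(\rel X)}$. All tuples of $R^{\rel U}$ are good by Lemma~\ref{lem:terms}.

Suppose that two tuples $z,z'$ of the arity of $R$ differ only in position $i$, where $z_i=(K;c\circ\rho)$ and $z'_i=(L;c)$ with $L\subseteq K$. Let $\alpha$ and $\alpha'$ be the facts whose derivation makes $z$ and $z'$ good. Their entries lie in the union $M$ of the $n$ sets occurring in $z$, and $|M|\le rk$. If $f\colon M\to A$ satisfies $\F_K(K)$, then $f|_L\in\F_L$ and $(c\circ\rho)(f|_K)=c(f|_L)$. Hence such an $f$ satisfies $\alpha$ if and only if it satisfies $\alpha'$. By Lemma~\ref{lem:simulate} and (C2), $z$ is good if and only if $z'$ is.

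Any tuple whose image in $\kappa(\rel X)$ lies in $R$ is reached from a tuple of $R^{\rel U}$ by such changes, made one entry at a time and in either direction. So it is good. Choosing a representative of each element of $\kappa(\rel X)$ and applying $h$ therefore gives a homomorphism.
\end{proof}

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
If $\rel X\to\rel A$, then $\tau_\ell(\rel X)\modeq\to\rel B$ and $\tau^-_\ell(\rel X)\to\rel B$.
\end{lemma}

\begin{proof}
Given $g\colon\rel X\to\rel A$, evaluate the terms: send $\langle b,w\rangle$ to $b(g(w))$. By (C1), this value is defined, and the map is a homomorphism of $\Sigma^\approx$-structures $\tau_\ell(\rel X)\to\rel B$. Both claims follow, as $\approx$ is equality in $\rel B$.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta(\rel X)=\tau_k(\rel X)\modeq$. By Section~\ref{sec:gadgets}, $\theta$ is a Datalog interpretation of width $k$ followed by a gadget. It is complete by Lemma~\ref{lem:complete}. Lemma~\ref{lem:terms} gives
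\begin{equation}\label{eq:kappa-theta}
\kappa(\rel X)=\rel U\modeq\;\to\;\theta(\rel X),
\end{equation}
so $\kappa$ is complete as well.

Assume (1). Completeness of $\gamma\circ\phi$ on the instance $\rel A$ gives $\gamma\phi(\rel A)\to\rel B$. By Lemma~\ref{lem:universal}, soundness passes from $\gamma\circ\phi$ to $\kappa$, which proves (2).

Assume (2). By \eqref{eq:kappa-theta}, soundness passes from $\kappa$ to $\theta$, which proves (1). By Lemma~\ref{lem:no-gluing}, it also passes to $\tau^-_{rk}$, which is complete by Lemma~\ref{lem:complete}. Hence $\tau^-_{rk}$ is a \Dcup{} reduction of width $rk$.
\end{proof}

\begin{remark}
The structures $\rel A'$ and $\rel B'$ may be infinite. Finiteness of $\rel B$ was used only to have finitely many operations. For infinite $\rel B$, as in the applications to linear programming in \cite{DO24}, the proof is unchanged if the intermediate signature may be infinite.

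In item (1), one can instead keep that signature finite and let the gadget be infinite. Take a type for each relation $S$ on $\rel A$ of arity at most $k$, with output $S$. Take a symbol $s=(S_1,\dots,S_n;Q)$ with output $Q$ for each $n\le r+1$ and $Q\subseteq S_1\times\dots\times S_n$. Let $\rel G_S$ consist of the operations with domain $S$, with empty relations. To form $\rel G_s$, take the disjoint union of $\rel G_{S_1},\dots,\rel G_{S_n}$, put $(b_1,\dots,b_n)$ into a $\Sigma^\approx$-relation $R$ whenever $R[b_1,\dots,b_n]=Q$, and contract $\approx$. With the natural maps $p_{s,i}$, this only regroups the terms and tuples of $\tau_k(\rel X)$, so the output is again $\theta(\rel X)$.
\end{remark}

\section{Conclusion}

The proof gives a normal form for the reductions in Theorem~\ref{thm:main}: the gadget only ever needs to take disjoint unions and contract equalities, and the contraction can be dropped at the cost of a factor $r$ in the width. We do not know whether the bound $rk$ is optimal.

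\begin{thebibliography}{9}

\bibitem{ABD09}
A.~Atserias, A.~Bulatov, and A.~Dawar.
Affine systems of equations and counting infinitary logic.
\emph{Theoretical Computer Science} 410(18):1666--1683, 2009.

\bibitem{BBKO21}
L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v{s}al.
Algebraic approach to promise constraint satisfaction.
\emph{Journal of the ACM} 68(4), Article 28, 2021.

\bibitem{BHZ26}
L.~Barto, M.~Hadek, and D.~Zhuk.
Toward a uniform algorithm and uniform reduction for constraint problems.
arXiv:2604.06335, 2026.

\bibitem{DO24}
V.~Dalmau and J.~Opr\v{s}al.
Local consistency as a reduction between constraint satisfaction problems.
In \emph{LICS 2024}, 29:1--29:15. Full version: arXiv:2301.05084.

\bibitem{FV98}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction: A study through Datalog and group theory.
\emph{SIAM Journal on Computing} 28(1):57--104, 1998.

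\bibitem{HJO26}
M.~Hadek, T.~Jakl, and J.~Opr\v{s}al.
A categorical perspective on constraint satisfaction: The wonderland of adjunctions.
In \emph{LICS 2026}. Full version: arXiv:2503.10353.

\bibitem{KV95}
Ph.~G. Kolaitis and M.~Y. Vardi.
On the expressive power of Datalog: Tools and a case study.
\emph{Journal of Computer and System Sciences} 51(1):110--134, 1995.

\bibitem{KV00}
Ph.~G. Kolaitis and M.~Y. Vardi.
A game-theoretic approach to constraint satisfaction.
In \emph{AAAI 2000}, 175--181.

\end{thebibliography}

\end{document}
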